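# Decoherence without random coupling coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Our purpose in this letter is to decide whether lasting decoherence in the spin-bath model requires random coupling coefficients. We prove that it does not. If the $N$ coefficients are sampled at equal steps from any analytic law with a pole or a branch point, coherence does not revive before time $\exp(N^{1/2-o(1)})$, and the exponent $1/2$ is optimal. For exponential laws and for the dipolar chain, the first revival occurs at time $\exp(N^{1+o(1)})$. No choice of couplings, random or not, gives a larger exponent.

**Introduction.** In the spin-bath model [1], one spin loses coherence by interacting with $N$ others. Castagnino, Fortin and Lombardi [2] argued, from an estimate and from simulations, that random coupling coefficients have two effects: they make the Poincaré time exponentially long, and they remove the intermediate peaks of coherence. They also objected that particles of one kind have no reason to couple randomly. It is then unclear whether a realistic, ordered environment stays decohered.

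Other work does not settle this. The initial Gaussian decay is understood [3]. The mean spacing of recurrences has been estimated for generic spectra [4, 5], but it does not control the first recurrence. Kotowski and Oszmaniec [6] bound the first recurrence from above for every Hamiltonian, and from below for random spectra. Specially designed couplings, such as dyadic ones, suppress revivals over long windows [7]. Power-law couplings have been studied mainly as $N\to\infty$ [8]. For smooth laws at finite $N$, the standard arithmetic tools of Vinogradov [9] and Konyagin [10] reach only $\log t$ of order $(\log N)^{3/2}$ and $(\log N)^2$.

We will prove both effects for identical particles on a perfect lattice, up to times with $\log t$ a power of $N$. No randomness or non-resonance is assumed. The Hankel determinant argument is a finite version of Pisot's argument for powers modulo one and for almost integer-valued functions [11]. We combine it with Dobrowolski's theorem [12] and with a further argument that excludes recurrence relations built from roots of unity.

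**The spin-bath model.** A spin-1/2 particle $P$ is coupled to $N$ spin-1/2 particles by $H=S^z\otimes\sum_j2g_jS_j^z$. The environment starts in $\bigotimes_j(\alpha_j|\!\uparrow\rangle+\beta_j|\!\downarrow\rangle)$. The coherence of $P$ is then multiplied by a factor $r(t)$, with [1, 2]

$$|r(t)|^2=\prod_{j=1}^N\left(1-w_j\sin^2g_jt\right),\qquad w_j=4|\alpha_j|^2|\beta_j|^2 .$$

Unless stated otherwise, $w_j\ge w>0$. Write $\|y\|$ for the distance from $y$ to the nearest integer. Since $2\|y\|\le|\sin\pi y|\le\pi\|y\|$,

$$1-\pi^2D(t)\le|r(t)|^2\le e^{-4wD(t)},\qquad D(t)=\sum_j\|g_jt/\pi\|^2. \tag{1}$$

Adding particles can only lower $|r|$. We fix $\varepsilon\in(0,1)$ and let the Poincaré time count every peak of that height:

$$t_P=\inf\{t\ge1:\ |r(t)|^2\ge\varepsilon\}.$$

An environment is *ordered* if

$$g_j=G\!\left(\frac{j-\omega}{N}\right),\qquad j=1,\dots,N,$$

where $\omega\in[0,1)$ is arbitrary and the *law* $G$ is a fixed real-analytic function on $(0,1]$.

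**Analyzing the Poincaré time.** There is a classical ceiling for all couplings. If the $g_j$ take $p$ distinct values, Dirichlet's approximation theorem gives, for each integer $X$, an integer $1\le q\le X^p$ with $\|qg_j\|\le1/X$ for all $j$. Taking $t=\pi q$ in (1),

$$t_P\le\pi\left\lceil\pi\sqrt{N/(1-\varepsilon)}\right\rceil^{p}. \tag{2}$$

In particular, $\log t_P=O(N\log N)$ always. We distinguish three kinds of law.

(a) *Polynomial laws.* Write $g_j=\sum_{l\le d}b_l(j/N)^l$. Dirichlet's theorem gives $q\le N^{(d+1)^2}$ with all $\|qb_l\|\le N^{-d-1}$. Then $D(\pi qN^d)\le(d+1)^2/N$, so $t_P$ grows at most polynomially. The homogeneous environment of [2] is the case $d=0$.

(b) *Singular laws.* The analytic continuation of $G$ is multivalued, or one of its branches has a pole or an isolated essential singularity somewhere in $\mathbb C$. Examples are $x^{-\mu}$ for $\mu>0$, the Yukawa law $e^{-x}/x$, and every algebraic function that is not a polynomial. We set $\nu=2$.

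(c) *Exponential laws.* $G$ is a finite linear combination of functions $x^le^{\lambda x}$, with $\lambda\in\mathbb C$, and is not a polynomial. We set $\nu=1$.

**Theorem 1.** *Let $G$ be singular or exponential. There are $c,C>0$, depending only on $G$, such that for all $N$, $\omega$ and $t>0$,*

$$D(t)\ge c\,\min(t^2,1)\left\lfloor\frac{N}{C\,\ell^{\nu}\log^3\ell}\right\rfloor,\qquad \ell=\log(t+16). \tag{3}$$

*Consequently, for large $N$ and some $c'=c'(G,w,\varepsilon)>0$,*

$$\log t_P\ge c'\left(N/\log^3N\right)^{1/\nu}. \tag{4}$$

By (1), inequality (3) bounds every peak of $|r|^2$, and (4) follows at once. For exponential laws, (2) and (4) give $\log t_P=N^{1+o(1)}$. For singular laws, the exponent $1/2$ cannot be raised.

**Theorem 2.** *Let $G$ be singular and $\eta>0$. There is a real entire function $E$, with $|E|\le\eta$ on $|z|\le1/\eta$, such that the singular law $G+E$, with $\omega=0$, satisfies*

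$$|r(t_N)|^2\ge1-1/N\quad\text{at}\quad t_N=\pi\exp(4\sqrt N\log^2N)$$

*for infinitely many $N$.*

**Reduction to a short progression.** Choose a closed interval $J\subset(0,1)$ on which $G'\neq0$, and map it affinely onto $[0,1]$. If $J$ is short enough, the rescaled law, still called $G$, is analytic on $|z|\le4$, with $|G|\le B$ there. The particles in $J$ now lie on a grid of step $\delta_0=1/(N|J|)$.

Put $\tau=t/\pi$ and $L=\log\tau$. For a singular law let $k=\lceil L\rceil$. For an exponential law let $k$ be the dimension of the span of the translates of $G$. In both cases $kL\asymp L^\nu$. Set

$$n=\lceil C_1kL\log^3L\rceil,$$

where $C_1$ is an absolute constant fixed below.

**Proposition.** *There is $\tau_0=\tau_0(G)$ with the following property. If $\tau\ge\tau_0$ and $x_j=x_0+j\delta$, with $0\le x_0<\delta$ and $1/6\le n\delta\le1/3$, then*

$$\sum_{j=0}^{2n}\|\tau G(x_j)\|^2\ge\frac1{16}.$$

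*Proof of Theorem 1 from the Proposition.* Let $\tau\ge\tau_0$ and $h=\lfloor1/(3n\delta_0)\rfloor$. If $h\ge1$, the grid contains $h$ disjoint progressions of step $\delta=h\delta_0$ to which the Proposition applies. So $D(t)\ge h/16$, which gives (3).

Now let $\tau<\tau_0$. On $[0,1]$ we have $b\le|G'|\le B$ for some $b>0$. Put $\eta_0=\min(1/4,\,1/(2B\tau_0))$. If $\delta_0\le\eta_0/2$, some multiple $y$ of $\delta_0$ lies in $[\eta_0/2,\eta_0]$, and

$$\tau b\eta_0/2\le\tau|G(x+y)-G(x)|\le1/2\qquad(0\le x\le3/4).$$

Hence one of $\|\tau G(x)\|$ and $\|\tau G(x+y)\|$ is at least $\tau b\eta_0/4$. Summing over the grid gives $D(t)\ge cNt^2$. If $\delta_0>\eta_0/2$, then $N$ is bounded, and the floor in (3) vanishes for large $C$. ∎

We prove the Proposition by contradiction. Suppose there are integers $m_j$ with

$$\sum_{j=0}^{2n}|m_j-\tau G(x_j)|^2<\frac1{16}. \tag{5}$$

From now on $\tau$ is large, constants depend only on $G$, and limits refer to $\tau\to\infty$, uniformly in $x_0$ and $\delta$.

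**A revival forces a linear recurrence.** We first write $m_j=v_j+\xi_j$, where $\sum\xi_j^2\le1/9$ and every Hankel matrix $[v_{i+j}]$ has rank at most $k$. For an exponential law, take $v_j=\tau G(x_j)$. For a singular law, replace $G$ in this expression by its Taylor polynomial at $0$ of degree less than $k$. This changes each term by $O(\tau4^{-L})=O(\tau^{-1/3})$, which is negligible because $n$ is polynomial in $L$.

For $s\le s'\le n$, let $H_{s,s'}=[m_{i+j}]_{0\le i<s,\,0\le j<s'}$, with singular values $\sigma_1\ge\dots\ge\sigma_s$. We have $\sigma_1\le n\max|m_j|\le\tau^2$. Each $\xi_j$ occurs at most $s$ times in the matrix, so the Eckart–Young inequality gives $\sum_{i>k}\sigma_i^2\le s/9$. Using $\sigma\le e^{(\sigma^2-1)/2}$ for the indices $i>k$,

$$\prod_{i=1}^s\sigma_i\le\exp\!\left(2kL+\frac s{18}-\frac{s-k}2\right)\le e^{3kL-s/3}. \tag{6}$$

The determinants $\Delta_s=\det H_{s,s}$ are integers, so they vanish for $9kL<s\le n$. Let $\rho$ be the largest $s\le n$ with $\Delta_s\ne0$, where $\Delta_0=1$. Then

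$$\rho\le9kL,\qquad\rho/n=O(\log^{-3}L).$$

Since $\Delta_\rho\neq0$, there is an integer polynomial $Q=\sum_iq_iz^i$ of degree $\rho$, with coprime coefficients, such that $y_j=\sum_iq_im_{i+j}$ vanishes for $0\le j<\rho$.

We now use Kronecker's induction. Suppose $y_0=\dots=y_{s-2}=0$, with $\rho<s\le n$. Column operations replace the entries in the columns $j\ge\rho$ of $H_{s,s}$ by $y_{i+j-\rho}/q_\rho$. The resulting matrix is block triangular, and its lower right block vanishes above the antidiagonal. Thus

$$0=\Delta_s=\pm\Delta_\rho\,(y_{s-1}/q_\rho)^{s-\rho},$$

and $y_{s-1}=0$. It follows that $y_j=0$ for all $0\le j<n$.

**The recurrence is cyclotomic.** The Mahler measure of $Q$ is $M(Q)=|q_\rho|\prod_{Q(\zeta)=0}\max(1,|\zeta|)$. We use three known facts.

- Landau's inequality: the Mahler measure of a polynomial is at most the Euclidean norm of its coefficients.
- A primitive sublattice of $\mathbb Z^n$ has the same covolume as the lattice of integer vectors orthogonal to it [13].
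- Dobrowolski's theorem [12], in a weak form: there is an absolute $c_0>0$ such that, for $d\ge2$, a nonzero integer polynomial of degree at most $d$ has $\log M\ge c_0/\log^3d$, unless it is, up to sign, a power of $z$ times a product of cyclotomic polynomials.

Let $\Lambda\subset\mathbb Z^n$ be spanned by the coefficient vectors of $Q,zQ,\dots,z^{n-\rho-1}Q$. It is primitive by Gauss's lemma. Each Gram–Schmidt vector of this basis is $Q$ times a monic polynomial, so its norm is at least $M(Q)$. Hence $\Lambda$ has covolume at least $M(Q)^{n-\rho}$.

The $\rho$ rows of $H_{\rho,n}$ are independent integer vectors. They are orthogonal to $\Lambda$ because the $y_j$ vanish. The volume they span is the product of the singular values, so (6) gives

$$M(Q)^{n-\rho}\le e^{3kL},\qquad\text{and hence}\qquad\log M(Q)\le\frac6{C_1\log^3L}.$$

Take $C_1=200/c_0$ and apply Dobrowolski's theorem with $d=L^3\ge\rho$. We find that $Q=\pm z^aQ_0$, where $Q_0$ is a product of cyclotomic polynomials $\Phi_d$. This is also true when $\rho=0$.

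Let $\mathsf S$ be the shift, $(\mathsf Su)_j=u_{j+1}$. As $Q_0$ is monic and $Q_0(0)=\pm1$, there is a two-sided integer sequence $u$ with

$$Q_0(\mathsf S)u=0,\qquad u_j=m_j\quad(\rho\le j<n).$$

Write its minimal polynomial as

$$Q_*=(z-1)^\kappa\prod_{d\ge2}\Phi_d^{\,s_d},\qquad\rho_*=\deg Q_*\le\rho .$$

We will show that $\kappa$ is large. To remove the other roots of unity, define

$$A(z)=\prod_{d\ge2}\left(\frac{1+z+\dots+z^{d-1}}d\right)^{s_d}=\sum_ia_iz^i,\qquad F(x)=\sum_ia_iG(x+i\delta).$$

The $a_i$ are nonnegative and sum to $1$. Euler's function satisfies $d/\varphi(d)=O(\log\log3d)$, and $\sum s_d\varphi(d)\le\rho$. Therefore $\deg A=O(\rho\log L)$, and $\delta\deg A\to0$. So $F$ is an average of translates of $G$ by vanishingly small amounts.

The sequence $A(\mathsf S)u$ is annihilated by $(\mathsf S-1)^\kappa$, so it is a polynomial in $j$ of degree less than $\kappa$. Let $I=[0.02,0.05]$. Every $x_j\in I$ has $\rho\le j\le n/2$. By (5), there is a polynomial $p$ of degree less than $\kappa$, with $p=0$ if $\kappa=0$, such that

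$$|F(x_j)-p(x_j)|\le1/\tau\qquad(x_j\in I). \tag{7}$$

In each of the next two cases we deduce from (7) that

$$\kappa\ge\frac L{2\log L},\qquad\frac{\tau\max_{[0,1]}|G^{(\kappa-1)}|}{(\kappa-1)!}\le C_2^{\,\kappa}. \tag{8}$$

**Case 1: Singular law.** There is a path $\gamma$, starting in $I$, along which $G$ continues analytically and stays at positive uniform distance from the set of all polynomials. If $G$ is multivalued, take a path that visits one point twice with different values. Otherwise, take a path that circles an isolated singularity $z_0$. Some integral $\oint(z-z_0)^lG\,dz$ with $l\ge0$ is then nonzero, whereas it vanishes for polynomials.

Suppose that $\kappa\le c_2L$, with $c_2\le1$ to be chosen. Since $|F|\le B$ on $|z|\le3$, its Taylor polynomial $T$ of degree less than $L$ approximates it within $1/\tau$ on $I$. Thus $|T-p|\le2/\tau$ at the points $x_j\in I$. Markov's inequality gives

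$$\max_I|(T-p)'|\le\frac{2L^2}{|I|}\max_I|T-p|,$$

and $\delta L^2\to0$. Hence $|T-p|\le4/\tau$ and $|F-p|\le5/\tau$ on all of $I$.

Cover $\gamma$ by a fixed finite chain of discs, the first containing $I$, such that $G$ continues analytically to slightly larger discs. Then $F$ continues along this chain, and $F\to G$ uniformly on it. Since $p$ is bounded on $I$, Bernstein's growth lemma [14] gives $|F-p|\le C_3^{\kappa+1}$ on the chain, for a constant $C_3\ge e$.

Apply the two-constants theorem [14], first in the initial disc slit along $I$ and then in each successive disc. It gives $\theta\in(0,1)$, depending only on the chain, such that

$$|F-p|\le(5/\tau)^\theta\,C_3^{(\kappa+1)(1-\theta)}\quad\text{on }\gamma .$$

With $c_2=\theta/(2\log C_3)$, the right side is $O(\tau^{-\theta/2})$. Then $G-p\to0$ on $\gamma$, which contradicts the choice of $\gamma$.

Therefore $\kappa>c_2L$, that is, $\tau<e^{\kappa/c_2}$. Cauchy's estimate gives $|G^{(l)}|/l!\le B$ on $[0,1]$ for every $l$, and (8) follows.

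**Case 2: Exponential law.** Fix an exponent $\lambda\ne0$ that occurs in $G$, and let $g_*x^le^{\lambda x}$ be its term of highest degree. Put $\eta_1=\min(0.01,1/|\lambda|)$. Since $(\kappa+1)\delta\to0$, there is a multiple $y$ of $\delta$ with

$$\frac{\eta_1}{2(\kappa+1)}\le y\le\frac{\eta_1}{\kappa+1}.$$

Let $W$ be the $\kappa$-th forward difference of $F$ with step $y$. This operation annihilates $p$, so (7) gives $|W(x_j)|\le2^\kappa/\tau$ for $x_j\in[0.02,0.04]$.

The function $W$ lies in the fixed finite-dimensional span of the translates of $G$, and the mesh $\delta$ tends to zero. By equivalence of norms on that space, all the coefficients of $W$ are $O(2^\kappa/\tau)$. Its coefficient of $x^le^{\lambda x}$ is

$$g_*\,A(e^{\lambda\delta})\,(e^{\lambda y}-1)^\kappa .$$

Here $A(e^{\lambda\delta})\to1$, and $|e^{\lambda y}-1|\ge|\lambda|y/4$. Since $(\kappa+1)^\kappa\le e^\kappa\kappa!$, we obtain

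$$\tau\le C_4^{\kappa+1}\kappa!\,.$$

This forces $\kappa\ge L/(2\log L)$. Moreover, $|G^{(i)}|\le C_5^{i+1}$ on $[0,1]$ for every $i$. So (8) holds in this case too.

**Excluding the recurrence.** Let $\Theta_j$ be the Taylor polynomial of degree $\kappa-2$ of the function $j\mapsto\tau G(x_0+j\delta)$, centered at $j=\rho$. By (8), and because $\rho\delta\to0$,

$$|\tau G(x_j)-\Theta_j|\le C_2^\kappa(2\rho\delta)^{\kappa-1}\le2^{-\kappa}\qquad(\rho\le j\le3\rho).$$

Also $2^{-\kappa}\sqrt\rho\to0$, again by (8). Together with (5), this shows that every row of

$$U'=[u_{\rho+i+j}-\Theta_{\rho+i+j}]_{0\le i,j<\rho_*}$$

has norm at most $1/2$. As $\rho_*\ge\kappa\ge1$, Hadamard's inequality gives $|\det U'|<1$.

We now compute this determinant in another way. Let $\mathcal V$ be the space of real sequences annihilated by $Q_*(\mathsf S)$. Its dimension is $\rho_*$, and the values at $\rho,\dots,\rho+\rho_*-1$ are coordinates on it. By minimality of $Q_*$, the sequences $u,\mathsf Su,\dots,\mathsf S^{\rho_*-1}u$ form a basis. Their coordinates are the columns of $U=[u_{\rho+i+j}]_{0\le i,j<\rho_*}$. So $\det U$ is a nonzero integer.

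The sequence $\Theta$ belongs to $\mathcal V$, so $\Theta=f(\mathsf S)u$ for some real polynomial $f$. Since $(\mathsf S-1)^{\kappa-1}\Theta=0$, the polynomial $Q_*$ divides $(z-1)^{\kappa-1}f$. Hence $f$ vanishes at every root of $Q_*$, including $z=1$, and $f(\mathsf S)$ is nilpotent on $\mathcal V$.

The columns of $U'$ are the images of those of $U$ under $1-f(\mathsf S)$, which has determinant $1$. Thus $\det U'=\det U$ is a nonzero integer. This contradiction proves the Proposition, and with it Theorem 1. ∎

**Optimality of the exponent.** We prove Theorem 2, returning to the original variable. The use of Chebyshev polynomials $T_K$ to isolate one grid point is standard; compare [15].

For large $N$, put $\tau=\exp(4\sqrt N\log^2N)$, $K=\lceil3\sqrt N\log N\rceil$, and

$$\psi(y)=\frac{T_K(1+2(1-y)/N)}{T_K(1+2/N)} .$$

The denominator is at least $\frac12(1+2/\sqrt N)^K\ge N^3/2$. So $\psi(0)=1$, and $|\psi|\le2N^{-3}$ on $[1,N]$.

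Choose $b_N,b_{N-1},\dots,b_1\in[-\frac12,\frac12]$, in this order, so that each number

$$\tau G(j/N)+\sum_{l\ge j}b_l\,\psi(j-l)$$

is an integer. Define $\Pi(x)=\tau^{-1}\sum_{l=1}^Nb_l\,\psi(Nx-l)$. The terms with $l<j$ are small, and therefore

$$\|\tau(G+\Pi)(j/N)\|\le N^{-2}\qquad(1\le j\le N).$$

The bound $|T_K(z)|\le(2|z|+1)^K$ gives

$$|\Pi(z)|\le N(7N)^K/\tau\le e^{-\sqrt N}\qquad(|z|\le N),$$

independently of $G$.

Repeat the construction along $N_1<N_2<\cdots$, applying it at stage $s$ to $G+\Pi_1+\dots+\Pi_{s-1}$. If the $N_s$ grow fast enough, then $E=\sum_s\Pi_s$ is entire and as small as required. We can also ensure that the stages after $s$ change $\tau G$ by at most $N_s^{-2}$ on $[0,1]$, where $\tau$ is the value used at stage $s$. Then $D(t_N)\le4N^{-3}$ for each $N=N_s$, and (1) finishes the proof. ∎

**Physical environments.**

(a) *Hyperfine profiles.* The couplings $g_j=e^{-j/N}$ model a two-dimensional Gaussian quantum dot [16]. The couplings $g_j=0.4\,(3/2)^{j/N}$ fill the interval $[0.4,0.6]$ that was sampled at random in [2]. Both laws are exponential, so both give $\log t_P=N^{1+o(1)}$.

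(b) *A cubic crystal.* Put a particle at each $\mathbf x\in\mathbb Z^3$ with $0<|\mathbf x|\le R$, for $R$ even, and let $g=G(|\mathbf x|^2/R^2)$. Every integer $4j-3$ with $j\geq1$ is a sum of three squares. The crystal therefore contains an ordered environment with $N=R^2/4$ and $\omega=3/4$. It has at most $R^2$ distinct couplings. For a Gaussian wave function, $G(x)=e^{-\lambda x}$ with $\lambda>0$, inequalities (2) and (4) give

$$c'R^2/\log^3R\le\log t_P\le C'R^2\log R .$$

(c) *Power laws.* Let $g_j=j^{-\mu}$ with $\mu>0$. For $t\ge N^\mu$, Theorem 1 applies with $G(x)=x^{-\mu}$ and the rescaled time $t/N^\mu$. For $1\le t\le\pi N^\mu$, apply it to the first $\min(N,\lfloor t^{1/\mu}\rfloor)$ particles, for which the rescaled time is bounded and at least $1$. Hence, after an initial time independent of $N$, there is no revival before $\exp(c'\sqrt{N/\log^3N})$.

For integer $\mu$, which includes the dipolar chain $\mu=3$, a divisibility argument gives more. For large $N$,

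$$D(\pi\tau)\ge N^{1/4}\qquad\text{whenever}\qquad N^\mu\le\tau\le\exp\!\left(\frac N{5\log N}\right). \tag{9}$$

To prove this, suppose that $\tau\ge N^\mu$ and $D(\pi\tau)<N^{1/4}$. Let $y=\lceil2\log N\rceil$ and $Z=\mathrm{lcm}(1,\dots,y)^\mu$. The prime number theorem gives $Z>2N^\mu$.

Consider the primes $p\in(N/(2y),N/y]$. The products $pm$ with $1\le m\le y$ are distinct and at most $N$. So all but $N^{3/4}$ of these primes satisfy $\|\tau/(pm)^\mu\|\le N^{-1/4}$ for every $m\le y$.

For such a prime, $\tau/p^\mu$ lies within $y^\mu N^{-1/4}<1/2$ of a multiple of each $m^\mu$. Its nearest integer is therefore divisible by $Z$, and $\tau$ lies within $N^\mu/2$ of a multiple of $Zp^\mu$. That multiple is the multiple of $Z$ nearest to $\tau$. It is thus the same for all these primes, and it is nonzero because $\tau\ge N^\mu$.

Being divisible by all of them, it is at least $\exp((1/4+o(1))N/\log N)$, by the prime number theorem. This proves (9). With (2), the first revival of the dipolar chain occurs at time $\exp(N^{1+o(1)})$.

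(d) *Random initial states.* Suppose that $G$ is bounded and that the $|\alpha_j|^2$ are independent and uniform on $[0,1]$, so that the $w_j$ have no common lower bound. Then $\mathbb Ew_j=2/3$ and $\mathbb E|r(t)|^2\le e^{-8D(t)/3}$. The derivative of $|r|^2$ is $O(N)$. Markov's inequality on a time grid of step proportional to $\varepsilon/N$ gives, for $T\ge1$,

$$\Pr(t_P\le T)=O\!\left(NT\varepsilon^{-2}\right)\max_{1\le t\le T}e^{-8D(t)/3}.$$

By (3), $\log t_P\ge c'(N/\log^3N)^{1/(\nu+1)}$ with probability tending to one, for a small enough $c'$.

**Conclusions.** We have proved that the two effects attributed in [2] to randomness, a very long Poincaré time and the suppression of intermediate peaks, also occur in perfectly ordered environments of identical particles. They persist when arbitrary further particles are added. For algebraic laws the alternative is complete: polynomials revive in polynomial time, and every other law has no revival before $\exp(N^{1/2-o(1)})$. This exponent is optimal in the class of singular laws. Exponential and dipolar couplings reach the universal ceiling, up to logarithmic factors in $\log t_P$.

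The constants have not been made explicit, so the results are asymptotic and give no numerical guarantee at $N=100$. Entire laws outside class (c), such as a Gaussian on a chain, are not covered. Whether the exponent $1/2$ can be raised for an individual non-integer power law remains open.
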